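\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{\Large\bf Uniqueness of the pion-bound $D^\ast\bar{D}$ molecule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
It is proved that static pion exchange, including the tensor force, all partial
waves and the physical threshold splitting, binds at most one $D^\ast\bar D$
state, with $J^{PC}=1^{++}$, unless it binds the $1^{++}$ by more than $5.4$ MeV.
The effective pion mass is set to zero, and the form factor is arbitrary within a
class containing the monopole, dipole and Gaussian.
\end{abstract}
\bigskip

PACS number(s): \hspace{.2cm} 03.65.Ge \hspace{.2cm} 12.39.Pn
\hspace{.2cm} 13.75.Lb \hspace{.2cm} 14.40.Rt

\vspace{1cm}

The $X(3872)$, found by Belle in $J/\psi\,\pi^+\pi^-$~\cite{belle}, has
$J^{PC}=1^{++}$~\cite{lhcb}. Its mass agrees with the $D^{\ast0}\bar D^0$
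threshold to better than $0.2$ MeV, while the $D^{\ast+}D^-$ threshold is higher
by $\Delta=8.2$ MeV~\cite{pdg}. No second $D^\ast\bar D$ bound state has been
established. The isovector partner inferred from recent line-shape analyses is a
virtual state~\cite{wc1}.

A state of this kind was anticipated from pion exchange~\cite{torn94}. Close and
Page~\cite{cp} favoured $1^{++}$ and argued that the pion binds just one level, by
comparing the isospin factors for $m_d=m_u$ and $m_d\to\infty$. That argument does
not treat the tensor force, orbital excitations or radial excitations, and these
are not obviously harmless. The tensor force attracts in some direction for either
overall sign. T\"ornqvist found that a $0^{-+}$ state binds at a cutoff only
$10\%$ above that needed for the $1^{++}$~\cite{torn04}. Thomas and Close revised
the signs in the potential and showed that the binding is very sensitive to the
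cutoff~\cite{tc}. Channels have been ranked by the strength of their $1/r^3$
tails~\cite{npv}. With heavier mesons added, a bound isoscalar $1^{+-}$ and several
P-wave resonances accompany the $X$~\cite{lin}. Current calculations include
isospin breaking, coupled channels and dynamical pions~\cite{lizhu,chen}, but their
spectra are obtained numerically for chosen regulators. The recent
shape-independent theorem of Ref.~\cite{germani} concerns the effective range of a
single central potential.

Here the conclusion of Ref.~\cite{cp} is proved for the full tensor problem, for
every $J^{PC}$ and isospin at once, with no need to know the shape or scale of the
form factor. The only dynamical input is that the $1^{++}$ is not deeply bound.
The author knows of no earlier result of this kind.

\medskip
{\it The pion-exchange Hamiltonian:} Since $m_{D^\ast}-m_D$ is close to $m_\pi$,
the effective mass of the exchanged pion nearly vanishes~\cite{suzuki}. It is set
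to zero. The potential for $I=0$, $C=+$ and even $L$ then acts on the $D^\ast$
polarization as
\begin{equation}
V_{ij}({\bf q})=-\frac{3g_\pi^2}{4F_\pi^2}\,\frac{q_iq_j}{q^2}\,\Phi(q^2)\;,
\qquad \Phi(0)=1\;,
\end{equation}
where $\Phi$ is the product of the two vertex form factors. The normalisation is
that in which $\Gamma(D^{\ast+}\to D^0\pi^+)=g_\pi^2p_\pi^3/(12\pi F_\pi^2)$. (The
strength used in Ref.~\cite{tc} is about twice this.) With $g_\pi=0.57$,
$F_\pi=92.2$ MeV and a common reduced mass $\mu=967$ MeV, the force defines the
length
\begin{equation}
\ell=\frac{3\mu g_\pi^2}{8\pi F_\pi^2}=0.87\mbox{ fm}\;.
\end{equation}
Let the source density $\rho(r)$ be the Fourier transform of $4\pi\ell\,\Phi$, and
put
\begin{equation}
Q(r)=\int_0^r\rho(s)\,s^2ds\;,\qquad Q(\infty)=\ell\;,\qquad h(r)=\frac{Q(r)}{r}\;.
\end{equation}
In position space the matrix $W=-2\mu V$ has eigenvalues
\begin{equation}\label{w}
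W_\parallel=\rho-\frac{2Q}{r^3}\;,\qquad W_\perp=\frac{Q}{r^3}
\end{equation}
for polarization along and transverse to ${\bf r}$. The smeared $\delta$-function
term is retained.

It is assumed that {\it $\rho$ is bounded, non-negative and convex as a function
of $r^2$}. This holds for $\Phi=e^{-q^2/\Lambda^2}$. It also holds for
$\Phi=(1+q^2/\Lambda^2)^{-n}$ with $n\ge2$, which is a positive superposition of
Gaussians, and for any positive combination of these. Being integrable, such a
$\rho$ is non-increasing. Hence $Q\ge\rho r^3/3$, so that
\begin{equation}\label{tau}
\tau\equiv W_\perp-W_\parallel\ge0\;,\qquad W\le\frac{h}{r^2}\le\frac{\ell}{r^3}\;.
\end{equation}

Pion exchange interchanges $D$ and $D^\ast$, so its sign is
$C(-1)^L=CP$~\cite{tc,lin}. In the basis of neutral and charged meson pairs, with
phases such that the isoscalar is their sum, $2\mu$ times the Hamiltonian is
\begin{equation}\label{ham}
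H=-\nabla^2-\frac{CP}{3}\begin{pmatrix}1&2\\2&1\end{pmatrix}W
+\begin{pmatrix}0&0\\0&2\mu\Delta\end{pmatrix}\;.
\end{equation}
For $\Delta=0$ it separates into $-\nabla^2-CP\,W$ for $I=0$ and
$-\nabla^2+CP\,W/3$ for $I=1$. The latter also governs the states of charge
$\pm1$. A bound state means a level below the lowest threshold of its charge
sector, with magnetic substates counted once.

\medskip
{\it The uniqueness theorem:} Define
\begin{equation}
\gamma=\frac{3}{5\ell}\;,\qquad B_\ast=\frac{\gamma^2}{2\mu}=9.6\mbox{ MeV}\;.
\end{equation}
{\it Let $0\le\Delta\le2B_\ast$, and suppose that Eq.~\ref{ham} has no $1^{++}$
level more than $B_\ast-\Delta/2$ below the $D^{\ast0}\bar D^0$ threshold. Then it
has at most one bound state. If present, this state has $J^{PC}=1^{++}$, and is
isoscalar when $\Delta=0$. There is no bound state of charge $\pm1$.}

For the physical splitting $B_\ast-\Delta/2=5.4$ MeV, more than twenty times the
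binding allowed for the $X$.

The proof uses reduced radial wave functions. The wave with $L=J$ is purely
transverse. The waves $L=J\pm1$ combine into $\psi=(\psi_\parallel,\psi_\perp)$, on
which $W={\rm diag}(W_\parallel,W_\perp)$ and the kinetic energy is
\begin{equation}
K[\psi]=\int_0^\infty\Big(|\psi'|^2+\frac{\psi\cdot A_J\psi}{r^2}\Big)dr\;,\qquad
A_J=\begin{pmatrix}j+2&-2\sqrt j\\-2\sqrt j&j\end{pmatrix}\;,
\end{equation}
with $j=J(J+1)$. For $J=0$ only $\psi_\parallel$ exists, and $A_0=2$. For
$J^P=1^+$ write $\psi=(f,\sqrt2g)$. The energy of the isoscalar $1^{++}$ is then
\begin{equation}\label{en}
{\cal E}[\psi]=K-\langle W\rangle=\int_0^\infty\Big(f'^2+2g'^2+\frac{4(f-g)^2}{r^2}
-W_\parallel f^2-2W_\perp g^2\Big)dr\;.
\end{equation}
The S- and D-waves are proportional to $u=(f+2g)/3$ and $z=g-f$, with
$|\psi|^2=3u^2+\frac23z^2$.

In an isoscalar trial state the last term of Eq.~\ref{ham} has expectation value
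$\mu\Delta$. The hypothesis of the theorem therefore gives
\begin{equation}\label{shallow}
{\cal E}[\psi]\ge-\gamma^2\|\psi\|^2\qquad\mbox{for all }\psi\mbox{ with }J^P=1^+\;.
\end{equation}
On the other hand that term is non-negative. By the min-max principle~\cite{rs} it
cannot increase the number of bound states in any $J^{PC}$, and the same applies to
the threshold splitting in the charged sector. It is thus enough to deduce from
Eq.~\ref{shallow} that

\begin{enumerate}
\item the source is not too concentrated: $h(r)\le20/9$ for all $r$.
\item $-\nabla^2+W\ge0$ in every partial wave. This excludes isoscalars with
$CP=-$, such as $1^{+-}$ and $0^{-+}$. It also gives $-\nabla^2+W/3\ge0$, which
excludes isovectors with $CP=+$.
\item $-\nabla^2-W\ge0$ for $J^P\ne1^+$, and $-\nabla^2-W/3\ge0$ in every partial
wave. This excludes the remaining isovectors, and all isoscalars other than
$1^{++}$.
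\item $-\nabla^2-W$ has at most one negative level with $J^P=1^+$.
\end{enumerate}

These are established in turn.

\medskip
{\it Concentration of the source:} Since $Q\le\ell$, claim (1) needs proof only at
radii $r_0<9\ell/20$. Fix such an $r_0$ and choose the unit of length so that
$r_0=9/10$. Then $\ell>2$ and $\gamma<3/10$, and it must be shown that
$Q(r_0)\le2$. Take the trial function
\begin{equation}
(f,g)=\begin{cases}
\big(2r-\frac54r^2,\;2r-\frac78r^2\big)&r\le1\;,\\[2pt]
\big(\frac34,\frac98\big)\,e^{-3(r-1)/10}&r\ge1\;,
\end{cases}
\end{equation}
for which $u=2r-r^2$ and $z=\frac38r^2$ when $r\le1$. Let
$I_n=\int_1^\infty e^{-3(r-1)/5}r^{-n}dr$. The tabulated exponential integral
$E_1(0.6)=0.45438$ gives $I_2=1-0.6\,e^{0.6}E_1(0.6)<0.504$ and
$I_3=(1-0.6I_2)/2>0.348$. By Eq.~\ref{shallow},
\begin{equation}\label{upper}
\langle W\rangle\le K+\tfrac9{100}\|\psi\|^2
=\tfrac{69}{16}+\tfrac9{100}\cdot\tfrac{259}{160}+\tfrac3{10}\cdot\tfrac{99}{32}
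+\tfrac9{16}I_2<5.67\;.
\end{equation}
The first two terms come from $r<1$ and the last two from $r>1$.

Inserting Eq.~\ref{w} and exchanging the order of integration,
\begin{equation}
\langle W\rangle=\int_0^\infty\rho(r)\,p(r)\,r^2dr\;,\qquad
p(r)=\frac{f^2}{r^2}+2\int_r^\infty\frac{g^2-f^2}{s^3}\,ds\;.
\end{equation}
For $r\le1$ one has $p=p_0-8r+\frac{151}{64}r^2$, with
$p_0=\frac{397}{64}+\frac{45}{32}I_3>6.69$. The function $p$ is positive and
decreasing on the whole half-line. Its moments obey
\begin{align}
\int_0^1p\,r^2dr&=\frac{p_0}3-2+\frac{151}{320}>0.701>2.85\int_0^{r_0}r^2dr\;,
\label{m1}\\
\int_0^1(r_0^2-r^2)\,p\,r^2dr&>0.07p_0-0.2416>0.226
>2.85\int_0^{r_0}(r_0^2-r^2)\,r^2dr\;,\label{m2}
\end{align}
the integrals on the right being $0.243$ and $0.078732$.

A convex function of $r^2$ vanishing at infinity is a positive superposition of the
densities $\rho_R=\frac{15}2R^{-5}\max(R^2-r^2,0)$, each normalised to
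$Q_R(\infty)=1$. For $R\ge r_0$,
\begin{equation}
\langle W_R\rangle\ge\frac{15}{2R^5}\int_0^1(R^2-r^2)\,p\,r^2dr\ge2.85\,Q_R(r_0)\;.
\end{equation}
The second step is Eq.~\ref{m2} plus $R^2-r_0^2$ times Eq.~\ref{m1}. For $R<r_0$
one has $Q_R(r_0)=1$, while $\langle W_R\rangle\ge\langle W_{r_0}\rangle\ge2.85$
because $p$ decreases. By linearity $\langle W\rangle\ge2.85\,Q(r_0)$ for every
admissible $\rho$. Comparison with Eq.~\ref{upper} gives $Q(r_0)<2$, which proves
(1).

\medskip
{\it Channels with the opposite sign of the force:} In the waves $L=J$ the
potential $+W_\perp$ is repulsive. For $J\ge2$ one has $A_J\ge A_1$, because
$j-2\ge2(\sqrt j-\sqrt2)$. Only $0^-$ and $1^+$ therefore need attention in (2).

The classical Riccati method~\cite{reid} is used, with a multiplier that depends on
the source through $h$. Let $\Pi$ project on $\psi_\parallel$. Then
$r^2W=r^2\rho\,\Pi+h(1-3\Pi)$ and $rh'=r^2\rho-h$. For any real symmetric matrix
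$\Sigma(h)$, with $\dot\Sigma=d\Sigma/dh$, integration by parts gives
\begin{equation}\label{ric}
K+\langle W\rangle=\int_0^\infty\Big(\Big|\psi'-\frac{\Sigma\psi}{r}\Big|^2
+\rho\;\psi\cdot(\Pi-\dot\Sigma)\psi+\frac{\psi\cdot\Omega\psi}{r^2}\Big)dr\;,
\end{equation}
where
\begin{equation}
\Omega=A_J+h(1-3\Pi)+\Sigma-\Sigma^2+h\dot\Sigma\;.
\end{equation}
Since $\rho\ge0$, it suffices to find $\Sigma$ with $\dot\Sigma\le\Pi$ and
$\Omega\ge0$ for $0\le h\le20/9$.

For $0^-$, where $\Pi=1$, take $\Sigma=-1+\frac12h+\frac9{80}h^2$. Then
\begin{equation}
\dot\Sigma=\tfrac12+\tfrac9{40}h\le1\;,\qquad
\Omega=h^2\Big[\tfrac9{16}-\big(\tfrac12+\tfrac9{80}h\big)^2\Big]\ge0\;.
\end{equation}

For $1^+$ use the S- and D-wave basis $(1,\sqrt2)/\sqrt3$, $(\sqrt2,-1)/\sqrt3$, in
which
\begin{equation}\label{sd}
A_1=\begin{pmatrix}0&0\\0&6\end{pmatrix}\;,\qquad
\Pi=\frac13\begin{pmatrix}1&\sqrt2\\\sqrt2&2\end{pmatrix}\;.
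\end{equation}
Take $\Sigma=\Sigma_0+h\Sigma_1+h^2\Sigma_2$, with
\begin{equation}
\Sigma_0=\begin{pmatrix}0&0\\0&-2\end{pmatrix},\quad
\Sigma_1=\frac1{12}\begin{pmatrix}0&3\sqrt2\\3\sqrt2&2\end{pmatrix},\quad
\Sigma_2=\frac3{160}\begin{pmatrix}4&\sqrt2\\\sqrt2&4\end{pmatrix}.
\end{equation}
As $\Sigma_2$ is positive,
$\Pi-\dot\Sigma\ge\Pi-\Sigma_1-\frac{40}9\Sigma_2={\rm diag}(0,\frac16)\ge0$. The
terms of order $h^0$ and $h^1$ in $\Omega$ cancel, leaving
\begin{equation}
\frac{\Omega}{h^2}=\frac3{160}\begin{pmatrix}12&5\sqrt2\\5\sqrt2&28\end{pmatrix}
-(\Sigma_1+h\Sigma_2)^2\;.
\end{equation}
The expectation value of the right-hand side in any fixed vector is concave in $h$,
so only the end points $h=0$ and $h=20/9$ need be checked. There it equals
\begin{equation}
\frac1{1440}\begin{pmatrix}144&75\sqrt2\\75\sqrt2&536\end{pmatrix}
\qquad\mbox{and}\qquad
\frac1{480}\begin{pmatrix}13&-25\sqrt2\\-25\sqrt2&117\end{pmatrix}
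\end{equation}
respectively. Both are positive definite, which proves (2).

The constant $20/9$ in this step is within $1.3\%$ of the best possible. If $h$ is
constant over a long enough range of $\ln r$, the $0^-$ potential there is
$(2-h)/r^2$ including the barrier, and this binds once $h>9/4$.

\medskip
{\it Higher partial waves and isovectors:} Every channel other than $1^+$ has
$L\ge1$. Hardy's inequality then gives $K\ge\frac94\int|\psi|^2r^{-2}dr$. By
Eq.~\ref{tau} and (1), this is at least $\langle W\rangle$. For (3) it remains to
show that $\langle W\rangle\le3K$ in the $1^+$ channel.

Let $\chi=1$ for $r\le\ell$ and $\chi=e^{-\gamma(r-\ell)}$ for $r\ge\ell$.
Integration by parts gives
\begin{equation}
K[\chi\psi]+\gamma^2\|\chi\psi\|^2\le K[\psi]+\gamma^2\int_0^\ell|\psi|^2dr
+\gamma|\psi(\ell)|^2\;.
\end{equation}
Split $W=\chi^2W+(1-\chi^2)W$. Apply Eq.~\ref{shallow} to $\chi\psi$ for the first
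part, and bound the second by $\ell/r^3$ on $r>\ell$. The Schwarz inequality gives
$|\psi(r)|^2\le rK[\psi]$, as in Bargmann's bound~\cite{bargmann}. Hence
\begin{equation}
\langle W\rangle\le\Big(1+\frac{\gamma^2\ell^2}2+\gamma\ell
+\int_\ell^\infty\frac{\ell\,dr}{r^2}\Big)K=2.78\,K\;,
\end{equation}
which proves (3).

\medskip
{\it Radial excitations:} Suppose that Eq.~\ref{en} has two negative levels. Let
$\psi_0$ be the lowest, with energy $-k^2$ and $k\le\gamma$. It will first be shown
that
\begin{equation}\label{regions}
{\cal E}[\psi]\ge0\quad\mbox{if $\psi$ vanishes for $r\le\ell/2$, or if it vanishes
for $r\ge1.4\,\ell$.}
\end{equation}
In the first case $|\psi|^2\le(r-\ell/2)K$, and so
$\langle W\rangle\le K\int_{\ell/2}^\infty\ell\,(r-\ell/2)\,r^{-3}dr=K$.

The second case needs the shape of a lowest state, either on the half-line or in a
sphere with a hard wall. Replacing $f,g$ by $|f|,|g|$ does not raise Eq.~\ref{en},
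so one may take $f,g\ge0$. At energy $-\kappa^2\le0$ the radial equations are
\begin{equation}\label{rad}
-z''+\Big(\kappa^2+\frac6{r^2}-W_\perp\Big)z=\tau f\;,\qquad
-u''+\kappa^2u=\frac{\rho f+2W_\perp z}3\;.
\end{equation}
The bracket is positive by (1), and $\tau f\ge0$. Multiplying the first equation by
$\min(z,0)$ and integrating shows that $z\ge0$. Together with $f=u-\frac23z\ge0$
and the second equation, this gives
\begin{equation}\label{shape}
0\le z\le\tfrac32u\;,\qquad u''\le\kappa^2u\;.
\end{equation}
For $\psi_0$ it follows that $e^{-kr}(u_0'+ku_0)$ is non-increasing and tends to
zero, so that $u_0e^{kr}$ is non-decreasing. In particular $u_0>0$ for $r>0$.
Otherwise $\psi_0$ would vanish on an interval, and hence everywhere.

Now assume that the second case of Eq.~\ref{regions} fails. The lowest level in a
sphere depends continuously on the radius, and is positive for small radii since
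$W$ is bounded. It therefore vanishes at some radius $a<1.4\,\ell$. Let $\psi$ be
the corresponding state. Green's identity reads
\begin{equation}
-3u_0(a)u'(a)-\tfrac23z_0(a)z'(a)=k^2\int_0^a\big(3u_0u+\tfrac23z_0z\big)dr\;.
\end{equation}
The left side is at least $3u_0(a)|u'(a)|$, because $u'(a),z'(a)\le0$. By
Eq.~\ref{shape} the integrand is at most $\frac92u_0u$. Also $u$ is concave, so
$u'(a)\ne0$ and $u\le|u'(a)|(a-r)$, while $u_0\le u_0(a)e^{k(a-r)}$. Therefore
\begin{equation}
1\le\tfrac32k^2\int_0^as\,e^{ks}ds=\tfrac32\big[1-(1-ka)e^{ka}\big]\;.
\end{equation}
The right side increases with $ka$. Since $ka<0.84$, it is below $0.95$. This
contradiction establishes Eq.~\ref{regions}.

Let $(f,g)$ now be a real eigenfunction orthogonal to $\psi_0$, with eigenvalue
$E<0$. Write it as $\psi^+-\psi^-$, where $\psi^\pm$ is formed from
$\max(\pm f,0)$ and $\max(\pm g,0)$. Neither part vanishes identically. If one did,
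orthogonality and $g_0\ge u_0>0$ would force $g=0$, and the radial equations would
then give $f=0$. For a bounded Lipschitz function $\chi$, multiply the eigenvalue
equation by $\chi^2\psi^\pm$ and integrate. The result is
\begin{equation}\label{loc}
{\cal E}[\chi\psi^\pm]=E\,\|\chi\psi^\pm\|^2+\int_0^\infty\Big(\chi'^2|\psi^\pm|^2
-\frac{4\chi^2}{r^2}\max(-fg,0)\Big)dr\;,
\end{equation}
a variant of the usual localization formula~\cite{cfks}. Taking $\chi=1$ shows that
${\cal E}[\psi^\pm]<0$. There are two possibilities on the interval
$\ell/2\le r\le1.4\,\ell$.

If $fg\ge0$ at some point of the interval, one of $\psi^\pm$ vanishes there. It
splits into an inner and an outer piece, and each has ${\cal E}\ge0$ by
Eq.~\ref{regions}. This is a contradiction.

Otherwise $fg<0$ throughout the interval, say $f>0>g$. There $|\psi^+|^2=f^2$ and
$|\psi^-|^2=2g^2$. Put $\xi=|g|/f$, and let $\theta(r)$ rise from $0$ to $\pi/2$
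across the interval and be constant on either side. Add Eq.~\ref{loc} for
$\chi=\cos\theta$ and $\chi=\sin\theta$. The sum is negative for $\psi^+$ if
$0\le r\theta'\le2\sqrt\xi$, and for $\psi^-$ if $0\le r\theta'\le\sqrt{2/\xi}$.
At least one of these conditions can be met, because
\begin{equation}
\int_{\ell/2}^{1.4\ell}\Big(2\sqrt\xi+\sqrt{2/\xi}\Big)\frac{dr}r
\ge2\cdot8^{1/4}\ln2.8>3.4>\pi\;.
\end{equation}
But both terms of the sum are non-negative by Eq.~\ref{regions}. This contradiction
proves (4), and with it the theorem.

\medskip
{\it Range of validity:} Every admissible shape of form factor can produce a state
with the binding of the $X$. Under $\rho(r)\to\lambda^3\rho(\lambda r)$, which
changes the cutoff at fixed $\ell$, the maximum of $h$ is multiplied by $\lambda$.
When this maximum is below $1/4$ nothing binds, by Hardy's inequality. When it is
above $20/9$ the $1^{++}$ binding exceeds $B_\ast-\Delta/2$, by (1). The binding is
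continuous in $\lambda$, so all intermediate values occur.

The theorem covers splittings up to $19$ MeV. The limit $m_d\to\infty$ of
Ref.~\cite{cp} is covered too, since the neutral channel alone is the isoscalar
problem with $\ell$ replaced by $\ell/3$. Finite splittings above $19$ MeV are not
treated.

The $\delta$-function term is essential. If it is dropped, as in
Ref.~\cite{torn04}, $W$ becomes $W-\rho/3=\frac13\tau(1-3\Pi)$. By Eq.~\ref{sd} the
diagonal D-wave potential is then $+\tau/3$ for the isoscalar $1^{++}$ and
$-\tau/3$ for the isoscalar $1^{+-}$. The off-diagonal terms differ only by a sign,
which can be absorbed in the D-wave. In the isospin limit the $1^{+-}$ is then
bound at least as deeply as the $1^{++}$, for every form factor. That prescription
cannot yield a solitary isoscalar $1^{++}$.

The result is a statement about Eq.~\ref{ham}, and not about QCD. In effective
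field theory the short-range part of pion exchange cannot be separated from contact
interactions~\cite{baru}, and no independent contact term has been allowed here.
Also omitted are $D^\ast\bar D^\ast$ and $c\bar c$ channels, the $D\bar D\pi$
continuum, and the effective pion mass. The last is at most about $45$ MeV in
modulus, so that its square is about $0.04/\ell^2$. The theorem does not include
these effects exactly. If they are represented by a Hermitian term of norm
$\epsilon$, the min-max principle shows that the $5.4$ MeV is reduced by
$\epsilon$, and that any further level lies within $\epsilon$ of threshold.
Virtual states and resonances, such as those of Refs.~\cite{wc1,lin}, are not
excluded.

\medskip
In summary, within static pion exchange the weak binding of the $X(3872)$ fixes the
entire $D^\ast\bar D$ bound-state spectrum. There is a single level, and it is
$1^{++}$. Although the mass of this level depends strongly on the cutoff, its
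quantum numbers and its uniqueness depend on neither the cutoff nor the shape of an
admissible form factor.

This provides a test. A $1^{+-}$ or $0^{-+}$ molecule below the
$D^{\ast0}\bar D^0$ threshold, a second $1^{++}$ molecule there, or a charged bound
partner would each show that dynamics beyond Eq.~\ref{ham} is at work. No change of
admissible form factor could accommodate them. Searches just below threshold in
$J/\psi\,\eta$, $J/\psi\,\omega$ and $J/\psi\,\pi^\pm\pi^0$ at BESIII, Belle~II and
LHCb bear directly on this.

\begin{thebibliography}{99}
\bibitem{belle} S.-K. Choi {\it et al.} (Belle), Phys. Rev. Lett. {\bf 91} (2003)
262001.
\bibitem{lhcb} R. Aaij {\it et al.} (LHCb), Phys. Rev. Lett. {\bf 110} (2013)
222001.
\bibitem{pdg} S. Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110}
(2024) 030001.
\bibitem{wc1} Z.-H. Zhang {\it et al.}, JHEP {\bf 08} (2024) 130;
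T. Ji, X.-K. Dong, F.-K. Guo, C. Hanhart and U.-G. Mei{\ss}ner, arXiv:2502.04458.
\bibitem{torn94} N.A. T\"ornqvist, Phys. Rev. Lett. {\bf 67} (1991) 556;
Z. Phys. C {\bf 61} (1994) 525.
\bibitem{cp} F.E. Close and P.R. Page, Phys. Lett. B {\bf 578} (2004) 119,
hep-ph/0309253.
\bibitem{torn04} N.A. T\"ornqvist, Phys. Lett. B {\bf 590} (2004) 209.
\bibitem{tc} C.E. Thomas and F.E. Close, Phys. Rev. D {\bf 78} (2008) 034007.
\bibitem{npv} J. Nieves and M. Pav\'on Valderrama, Phys. Rev. D {\bf 84} (2011)
056015.
\bibitem{lin} Z.-Y. Lin, J.-Z. Wang, J.-B. Cheng, L. Meng and S.-L. Zhu,
Phys. Rev. Lett. {\bf 133} (2024) 241903.
\bibitem{lizhu} N. Li and S.-L. Zhu, Phys. Rev. D {\bf 86} (2012) 074022.
\bibitem{chen} Y.-K. Chen, L.-Z. Wen, L. Meng and S.-L. Zhu, arXiv:2611.01768.
\bibitem{germani} D. Germani, arXiv:2605.18207.
\bibitem{suzuki} M. Suzuki, Phys. Rev. D {\bf 72} (2005) 114013.
\bibitem{rs} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV}
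(Academic Press, 1978), Ch.~XIII.
\bibitem{reid} W.T. Reid, {\it Riccati Differential Equations} (Academic Press,
1972).
\bibitem{bargmann} V. Bargmann, Proc. Natl. Acad. Sci. {\bf 38} (1952) 961.
\bibitem{cfks} H.L. Cycon, R.G. Froese, W. Kirsch and B. Simon,
{\it Schr\"odinger Operators} (Springer, 1987), Ch.~3.
\bibitem{baru} V. Baru {\it et al.}, Phys. Rev. D {\bf 91} (2015) 034002.
\end{thebibliography}

\end{document}
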